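# A Short Hardness Proof for Upward Book Embeddings of st-Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *$k$-page upward book embedding* ($k$UBE) of an acyclic digraph lists the vertices in a topological order and splits the edges into $k$ crossing-free sets. Binucci, Da Lozzo, Di Giacomo, Didimo, Mchedlidze, and Patrignani proved that deciding whether a $k$UBE exists is NP-complete for every fixed $k\ge 3$, even for digraphs with one source and one sink. We give a simpler proof of this theorem. For $k=3$, the reduction uses one path with all its chords of length three, one further path per element to be ordered, and one further vertex per constraint. A counting argument fixes the shape of every embedding. A separate lemma, valid for all $st$-graphs, passes from $k$ pages to $k+1$. The only external result used is the NP-completeness of Betweenness.

## 1 Introduction

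In a *$k$-page book embedding* of a graph, the vertices are arranged along a line, the *spine*, and every edge is given one of $k$ *pages*. Edges whose ends alternate along the spine must get different pages. For a digraph, the embedding is *upward*, and is called a *$k$UBE*, if the tail of every edge precedes its head. The problem $k$UBE Testing asks whether a given digraph has a $k$UBE.

**Book embeddings of undirected graphs.** One page suffices precisely for the outerplanar graphs, and two pages precisely for the subgraphs of planar Hamiltonian graphs [BK79]. Recognizing the latter class is NP-complete [Wig82]. If the vertex order is prescribed, choosing the pages amounts to coloring a circle graph, which is NP-complete for $k\ge4$ [Ung88]. Adding a directed path along the spine transfers this hardness to $k$UBE Testing. That argument does not reach $k=3$, for which the fixed-order problem is not known to be NP-hard [BRS23, DFR26].

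**Book embeddings of directed graphs.** Heath and Pemmaraju [HP99] solved 1UBE Testing in linear time and showed that 6UBE Testing is NP-complete. Akitaya et al. [ADHL17] proved hardness for $k\ge 3$ when the pages are prescribed, and Da Lozzo, Frati, and Rutter [DFR26] extended this to $k=2$.

For unprescribed pages, Binucci et al. [BDD+19, Theorem 2 and Corollary 1] proved NP-completeness for every $k\ge3$, even for $st$-graphs. Their proof goes through three families of digraphs, built on recursively nested shells, and establishes eight structural conditions, six of them by induction. The gadgets are then modified for $k>3$. Bekos et al. [BDF+23] later settled $k=2$ by a reduction from Planar Monotone 3-SAT, which rests on the structure of Hamiltonian completions of plane $st$-graphs.

**Contribution.** We reprove the hardness theorem of [BDD+19] in full, with three simplifications.

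- The nested shells and their inductive analysis are replaced by a path with chords and a single count (Lemma 1).
- Each ordering constraint is checked by one new vertex and four edges. No additional gadget is needed to force their pages (Lemma 2).
- The case $k>3$ follows from the case $k=3$ without reopening the construction (Lemma 3).

The overall plan comes from [ADHL17] and [BDD+19]: reduce from Betweenness, make many copies of the ground set, and let nested edges reverse the order from each copy to the next. Our one-vertex gadget is a pared-down relative of their triplet gadgets. Forcing the page of an edge by a bundle of mutually crossing edges is also taken from [BDD+19]. Paths that are rigid because every edge must be as long as possible appear, for a different drawing problem, in [ACD+26].

## 2 Preliminaries

An *$st$-graph* is an acyclic digraph with exactly one source and exactly one sink. Given a spine order, we write $u<v$ if $u$ precedes $v$. An edge $(u,v)$ *passes over* a vertex $w$ if $u<w<v$. Two edges *conflict* if they can be written as $(u,v)$ and $(w,z)$ with $u<w<v<z$. A $k$UBE is thus a topological order together with an assignment of pages $1,\dots,k$ to the edges under which conflicting edges get different pages.

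Edges with a common end never conflict, and an edge that passes over no vertex conflicts with no edge. A $k$UBE of a digraph restricts to a $k$UBE of each subgraph.

## 3 NP-Completeness for $k$UBE ($k\ge3$)

The following problem is NP-complete [Opa79].

> **Betweenness**
>
> *Instance:* A finite set $S$ and a nonempty set $R$ of ordered triplets of distinct elements of $S$.
>
> *Question:* Can $S$ be linearly ordered so that $b$ lies between $a$ and $c$ for each $(a,b,c)\in R$?

It is convenient to state the requirements negatively, as in the known Non-Betweenness problem (see [GM06]). The *constraint* $[a\mid b,c]$ requires that $a$ does not lie between $b$ and $c$. Among three elements exactly one is in the middle, so the triplet $(a,b,c)$ is equivalent to the two constraints $[a\mid b,c]$ and $[c\mid a,b]$. We therefore view an instance $I$ as a set $S$ with a list of $m=2|R|$ constraints, numbered $1,\dots,m$. An order satisfies a constraint if and only if the reverse order does.

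**Framed digraphs.** The *framed digraph* $H$ has three parts.

- The *frame* is a directed path $p_{-2},p_{-1},\dots,p_{2m+5}$.
- The *chords* are the edges $e_j=(p_j,p_{j+3})$, for $-2\le j\le 2m+2$.
- For each $v\in S$, the *strand* of $v$ is a directed path $v_0,v_1,\dots,v_{m+1}$, where $v_0=p_0$, $v_{m+1}=p_{2m+3}$, and $v_1,\dots,v_m$ are new vertices.

For $1\le i\le m$, the set $L_i=\{v_i: v\in S\}$ is the $i$-th *layer*. Every topological order lists the frame by increasing index, so any three consecutive chords mutually conflict.

**Lemma 1.** *Every 3UBE of $H$ satisfies the following conditions.*

- **L1.** *For $v\in S$ and $1\le i\le m$, we have $p_{2i}<v_i<p_{2i+1}$.*
- **L2.** *For $v\in S$ and $0\le i\le m$, the edge $(v_i,v_{i+1})$ is in the page of $e_{2i}$.*
- **L3.** *For $1\le i<m$, the layers $L_i$ and $L_{i+1}$ list the elements of $S$ in opposite orders.*

*Proof.* We first show that an edge $e$ of a strand passes over at most two frame vertices. Some end $u$ of $e$ is not on the frame, and $p_j<u<p_{j+1}$ for some $0\le j\le 2m+2$. The chords $e_{j-2},e_{j-1},e_j$ pass over $u$ and occupy all three pages. If the other end of $e$ preceded $p_{j-2}$ or followed $p_{j+3}$, then $e$ would conflict with all three, which is impossible. Hence the frame vertices that $e$ passes over form a subset of $\{p_{j-1},p_j\}$ or of $\{p_{j+1},p_{j+2}\}$.

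A strand has $m+1$ edges, and together they pass over the $2m+2$ vertices $p_1,\dots,p_{2m+2}$. So each of them passes over exactly two, and $(v_i,v_{i+1})$ passes over $p_{2i+1}$ and $p_{2i+2}$. This gives L1.

In particular, $v_i<p_{2i+1}<p_{2i+2}<v_{i+1}<p_{2i+4}$ for $0\le i\le m$. Thus $(v_i,v_{i+1})$ conflicts with $e_{2i+1}$ and $e_{2i+2}$, and only the page of $e_{2i}$ is left for it. This gives L2.

Finally, let $1\le i<m$ and $u,v\in S$. If $u_i<v_i$ and $u_{i+1}<v_{i+1}$, then $(u_i,u_{i+1})$ and $(v_i,v_{i+1})$ conflict by L1 and share a page by L2. This contradiction gives L3. ∎

**Constraint gadgets and hardness proof.** The digraph $G_I$ consists of $H$ and one *gadget* for each $i=1,\dots,m$. If the $i$-th constraint is $[a\mid b,c]$, its gadget has a new vertex $x_i$ and the four edges

$$(p_{2i},a_i),\qquad (p_{2i},x_i),\qquad (x_i,b_i),\qquad (x_i,c_i).$$

The digraph $G_I$ is acyclic: inserting $x_i$ and then $L_i$ between $p_{2i}$ and $p_{2i+1}$, for each $i$, gives a topological order. Its only source is $p_{-2}$ and its only sink is $p_{2m+5}$. Thus $G_I$ is an $st$-graph. It has $O(m|S|)$ vertices and edges and can be built in polynomial time.

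**Lemma 2.** *Let $[a\mid b,c]$ be the $i$-th constraint. In no 3UBE of $G_I$ does $a_i$ lie between $b_i$ and $c_i$.*

*Proof.* Suppose it does. The gadget is symmetric in $b$ and $c$, so assume $b_i<a_i<c_i$. Condition L1 and the edges at $x_i$ give

$$b_{i-1}<p_{2i}<x_i<b_i<a_i<c_i<b_{i+1}.$$

Hence $(p_{2i},a_i)$ and $(x_i,c_i)$ conflict with each other, and each conflicts with both $(b_{i-1},b_i)$ and $(b_i,b_{i+1})$. By L2, these last two edges are in the pages of $e_{2i-2}$ and $e_{2i}$, which differ because the two chords conflict. The four edges therefore need four pages, a contradiction. ∎

**Theorem 1.** *The restriction of 3UBE Testing to $st$-graphs is NP-complete.*

*Proof.* An order and a page assignment can be verified in polynomial time, so the problem is in NP. We show that $G_I$ has a 3UBE if and only if $I$ is a positive instance.

Suppose that $G_I$ has a 3UBE, and let $\tau$ be the order in which $L_1$ lists $S$. By L3, each layer $L_i$ lists $S$ in the order $\tau$ or in its reverse. By Lemma 2, that order satisfies the $i$-th constraint. Hence $\tau$ satisfies all constraints.

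Conversely, let $\tau$ satisfy all constraints. List the frame by increasing index. Insert $L_i$ between $p_{2i}$ and $p_{2i+1}$, in the order $\tau$ if $i$ is odd and in the reverse order if $i$ is even. If the $i$-th constraint is $[a\mid b,c]$, insert $x_i$ immediately before the earlier of $b_i$ and $c_i$. The result is a topological order of $G_I$.

Put the chord $e_j$ in page $1+(j\bmod 3)$. Put the set $E_j$ in the page of $e_j$, where

- $E_{2i}=\{(v_i,v_{i+1}):v\in S\}$, for $0\le i\le m$;
- $E_{2i-1}$ consists of $(p_{2i},p_{2i+1})$ and the four edges of the $i$-th gadget, for $1\le i\le m$.

The remaining edges belong to the frame and pass over no vertex, so they can go in any page.

Both ends of every edge of $E_j$ lie in the closed interval of the spine spanned by $e_j$. Distinct chords in the same page span intervals that share at most an endpoint. So it suffices to rule out conflicts within each set $E_j$.

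The edges of $E_{2i}$ have a common end if $i\in\{0,m\}$, and are nested otherwise. In $E_{2i-1}$, the edges leaving $p_{2i}$ end at $x_i$, $a_i$, and $p_{2i+1}$, and the other two edges leave $x_i$. A conflict would thus require $(x_i,b_i)$ or $(x_i,c_i)$ to pass over $a_i$ or $p_{2i+1}$. But $p_{2i+1}$ follows all of $L_i$. Since the $i$-th constraint holds, $a_i$ either precedes $x_i$ or follows both $b_i$ and $c_i$. Hence there is no conflict, and we have a 3UBE. ∎

**Adding a page.** Let $k\ge1$, and let $G$ be any $st$-graph, with source $s$. We obtain $G^+$ from $G$ by adding

- the directed path $q_1,\dots,q_k,z,r_1,\dots,r_k,s$, all of whose vertices except $s$ are new;
- the edge $(q_j,r_j)$, for $j=1,\dots,k$;
- the edge $(z,v)$, for every vertex $v$ of $G$.

Then $G^+$ is an $st$-graph with source $q_1$.

**Lemma 3.** *$G$ has a $k$UBE if and only if $G^+$ has a $(k+1)$UBE.*

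*Proof.* Every vertex of $G$ is reachable from $s$. Hence the topological orders of $G^+$ are exactly those of $G$ prefixed by $q_1,\dots,q_k,z,r_1,\dots,r_k$.

Given a $k$UBE of $G$, add this prefix. Put $(q_j,r_j)$ in page $j$, all edges $(z,v)$ with $v\in V(G)$ in page $k+1$, and the edges of the new path in any page. The edges $(q_j,r_j)$ end before $s$, the edges $(z,v)$ have a common end, and the path edges pass over no vertex. So this is a $(k+1)$UBE of $G^+$.

Given a $(k+1)$UBE of $G^+$, the $k$ edges $(q_j,r_j)$ mutually conflict, so we may assume that they occupy pages $1,\dots,k$. Each edge $(z,v)$ with $v\in V(G)$ conflicts with all of them, and is therefore in page $k+1$. An edge of $G$ that passes over a vertex $v$ conflicts with $(z,v)$. Hence the edges of $G$ in page $k+1$ pass over no vertex. Moving them to page $1$ yields a $k$UBE of $G$. ∎

For each $k$, the problem $k$UBE Testing is in NP, and Lemma 3 is a polynomial-time reduction from $k$ pages to $k+1$ pages within the class of $st$-graphs. Starting from Theorem 1 and applying it repeatedly, we obtain the theorem of Binucci et al.

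**Corollary 1.** *For each fixed $k\ge3$, the problem $k$UBE Testing is NP-complete, and it remains so on $st$-graphs.*

## 4 Conclusion and Open Problems

The proof rests on one observation: in three pages, the chords allow a strand to advance by at most two frame vertices per edge, and each strand has just enough edges to reach its end. Lemma 3 also shows that the two-page theorem of [BDF+23] implies hardness for all larger $k$, although our proof does not use that theorem. The reduction leaves two known questions untouched.

- It makes no attempt to preserve planarity. Is 3UBE Testing NP-complete for upward planar digraphs [BDD+19]?
- It depends on the freedom to permute each layer. What is the complexity of the three-page problem when the vertex order is prescribed [BRS23, DFR26]?
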